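\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathsf}
\newcommand{\ol}{\overline}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\del}{\delta}
\newcommand{\pd}{\partial}
\newcommand{\hS}{\widehat{S}}
\newcommand{\SY}{SY^{\mathsf{tw}}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\hf}{\tfrac12}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Current relations in quasi-split type DI]{A short proof of the Drinfeld type presentation\\ of twisted Yangians of quasi-split type DI}
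\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regelskis recently presented the special twisted Yangian of the pair
$(\mf o_{2n},\mf o_{n-1}\oplus\mf o_{n+1})$ by Drinfeld type current relations. We give a short
proof of this theorem, with the same explicit generators, for all $n\ge2$ at once. The coefficients
of $u^{-1}$ and $u^{-2}$ in the reflection equation describe two families of inner derivations.
Their action on the Gaussian factors of the generating matrix yields every current relation,
including the Serre relations in closed form. The proof needs no reduction in rank and no low rank
isomorphism. The only result on twisted Yangians that it quotes is the Poincar\'e--Birkhoff--Witt
theorem of Guay and Regelskis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The twisted Yangians of types B, C, D were defined by Guay and Regelskis \cite{GR16}, after the
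type A constructions of Olshanski \cite{Ol92} and of Molev and Ragoucy \cite{MR02}. All of these
algebras are generated by a matrix $S(u)$ subject to a reflection equation. Presentations by
currents were found much later: by Lu, Wang and Zhang in type AI \cite{LWZ25}, by Lu and Zhang in
quasi-split type AIII \cite{LZ25}, and by Regelskis in the split types BI, CI, DI \cite{Re26a}. The
paper \cite{LZ25} also defines an algebra by current relations for each quasi-split type with a
nontrivial diagram involution.

For the quasi-split pair $(\mf o_{2n},\mf o_{n-1}\oplus\mf o_{n+1})$, $n\ge2$, the current
presentation is due to Regelskis \cite[Thm.~5.2]{Re26b}. That proof lowers the rank by the
quasi-determinantal embeddings of \cite{Re26a} and realises the case $n=2$ inside
$Y(\mf{gl}_2)\otimes Y(\mf{gl}_2)$. It imports the type AI relations of \cite{LWZ25}, analyses a
degenerate block at $n=3$, and concludes with the presentation of the twisted current algebra from
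\cite{LZ25}. For $n\ge3$ there is a second route to an isomorphism with the algebra of \cite{LZ25},
also described in \cite{Re26b}. It combines Lu's classification of coideal subalgebras \cite{Lu26}
with the minimalistic presentation and the embedding theorem of Huang and Lu \cite{HL26}. It does not
express the currents through $S(u)$.

Here we prove the theorem of Regelskis, restated as Theorem \ref{T:iso}, without any of these
results. We expand the reflection equation to the second order in one spectral parameter. The first
order says that the zero modes $b_{i,0}$ act on the generating matrix by commutators with constant
matrices. The second order gives elements $t_k$ that act by a lower triangular matrix on the left and
an upper triangular matrix on the right. Both actions pass at once to the Gaussian factors. The zero
modes then give the lowest case of each relation, and the derivations $\ad t_k$ raise the modes. A
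dimension count shows that there are no further relations. We quote two results: the description of
the associated graded algebra from \cite{GR16}, which \cite{Re26b} also takes as given, and Serre's
theorem.

The statement, the matrix $\hS(u)$ and the Drinfeld series are taken from \cite{Re26b}, and the mode
relations \eqref{M2} and \eqref{M3} from \cite{LZ25}. The closest earlier argument is
\cite[Lem.~4.4]{Re26b}, where two zero modes and one Cartan mode act by derivations on the degenerate
block. There the action of the Cartan mode is obtained from the type AI relations and the embeddings.
Our main step, Proposition \ref{P:two}, obtains such an action directly and on the whole matrix.
Raising modes by a Cartan element of degree one goes back to Levendorski\u{\i} \cite{Le93}. Equation
\eqref{Lax-F} is an analogue of the intertwining equation of Gautam, Toledano Laredo and Wendlandt
\cite{GTLW21} for the triangular part of the universal $R$-matrix. The notation
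$b_j\lan\varphi\ran$ is a form of the shift operator calculus of \cite{GTL13}.

Section~\ref{sec:setup} contains the definitions. Section~\ref{sec:der} constructs the derivations
and computes their action. Section~\ref{sec:Dr} states and proves the presentation.

\section{The twisted Yangian and its Gaussian series} \label{sec:setup}

\subsection{Notation}

Fix $n\ge2$ and put $N=2n$, $\ka=n-1$ and $\bar a=N+1-a$. Let $\si$ be the transposition $(n,n+1)$.
With $E_{ab}$ the $N\times N$ matrix units, set
\[
F_{ab}=E_{ab}-E_{\bar b\bar a},\qquad G=\sum_a E_{a,\si a},\qquad J=\sum_a E_{a\bar a}.
\]
Then $GF_{ab}G=F_{\si a,\si b}$ and $JF_{ab}J=-F_{ba}$. The superscript $t$ is the ordinary
transpose. We use the abbreviations $\{a,b\}=ab+ba$, $\{f(u)\}^u=f(u)+f(-u)$ and
$\Sym_{w,v}f(w,v)=f(w,v)+f(v,w)$.

We regard $N\times N$ matrices as block matrices in which $\{n,n+1\}$ is one block and all other
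blocks have size one. Thus we put $\ell(a)=a$ for $a\le n$ and $\ell(a)=a-1$ for $a>n$, and say that
$E_{ab}$ has \emph{height} $\ell(b)-\ell(a)$. Heights add under multiplication.

\subsection{The symmetric pair}

The matrices $F_{ab}$ span $\mf g=\mf o_{2n}$. For a node $1\le i\le n$ put
\[
i'=\min(i,n-1),\qquad \nu_i=\hf(\ka-i'),\qquad
e_i=F_{i',i+1},\qquad f_i=F_{i+1,i'},\qquad H_i=F_{i'i'}-F_{i+1,i+1}.
\]
The $e_i,f_i,H_i$ are Chevalley generators of $\mf g$. The Cartan matrix
$c_{ij}=(H_j)_{i'i'}-(H_j)_{i+1,i+1}$ is of type $D_n$, where $D_2=A_1\times A_1$. The involution
$\tau$ exchanges the \emph{fork nodes} $n-1$ and $n$ and fixes the other nodes. So $i'=j'$ if and only
if $j\in\{i,\tau i\}$, and $c_{ij}=-1$ if and only if $|i'-j'|=1$. The positions of height $-1$ are
the $2n$ positions $(i+1,i')$ and $(\ol{i'},\ol{i+1})$ of the nonzero entries of the $f_i$.

Let $\mf h$ be the span of the $H_i$ and let $\mf n$ be the Lie algebra generated by the $f_i$. The
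involution $\rho(X)=-GX^tG$ of $\mf g$ sends $e_i,f_i,H_i$ to $-f_{\tau i},-e_{\tau i},-H_{\tau i}$,
and $\mf g^\rho\cong\mf o_{n-1}\oplus\mf o_{n+1}$. The twisted current algebra is
$\mf g[z]^\rho=\bigoplus_{r\ge0}\mf g^{(r)}z^r$, where $\mf g^{(r)}$ is the $(-1)^r$-eigenspace of
$\rho$.

\subsection{The special twisted Yangian}

Let
\[
R(u)=I-\frac1u\sum_{a,b}E_{ab}\otimes E_{ba}+\frac1{u-\ka}\sum_{a,b}E_{ab}\otimes E_{\bar a\bar b},
\qquad G(u)=\frac{2uG-J}{2u-1}.
\]
The partial transpose $R'(u)$ of $R(u)$ satisfies $R'(\ka-u)=J_2R(u)J_2$. The algebra
$\SY=\SY(\mf o_{2n},\mf o_{n-1}\oplus\mf o_{n+1})$ is generated by the entries $s^{(r)}_{ab}$ of the
coefficients of $S(u)=G+\sum_{r\ge1}S^{(r)}u^{-r}$. Its relations are the reflection equation
\begin{equation}
R(u-v)\,S_1(u)\,R'(\ka-u-v)\,S_2(v)=S_2(v)\,R'(\ka-u-v)\,S_1(u)\,R(u-v), \label{RE}
\end{equation}
the unitarity relation $S(u)JS(-u)J=I$, and the symmetry relation
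\[
S^t(u)=S(\ka-u)+\frac{S(u)-S(\ka-u)}{2u-\ka}+\frac{\tr(G(u)J)\,S(\ka-u)-\tr(S(u)J)\,J}{2u-2\ka}.
\]
Put $\hS(u)=GS(u)=I+\sum_{r\ge1}\hS^{(r)}u^{-r}$, so that $\hat s^{(r)}_{ab}=s^{(r)}_{\si a,b}$.
Filter $\SY$ by $\deg s^{(r)}_{ab}=r-1$. The last two relations enter our proof only through the
following result; see \cite[Thm.~3.2 and the proof of Thm.~4.1]{GR16}, and \cite[(2.29)]{Re26a} for
the present conventions.

\begin{thm}[Guay--Regelskis] \label{T:PBW}
There is an isomorphism of graded algebras $\gr\SY\cong U(\mf g[z]^\rho)$ that sends the symbol of
$\hat s^{(r+1)}_{ab}$ to
$\big(F_{\si a,\si b}-(-1)^rF_{ba}\big)z^r+\hf\del_{r0}\big(\del_{ab}-\del_{\si a,\bar b}\big)$.
\end{thm}

In particular the elements of degree zero form a copy of $U(\mf g^\rho)$, in which
$b_{i,0}:=\hat s^{(1)}_{i+1,i'}$ corresponds to $f_{\tau i}-e_i$. The other entries of $\hS^{(1)}$ of
height $\pm1$ are
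\begin{equation}
\hat s^{(1)}_{\ol{i'},\ol{i+1}}=-b_{i,0},\qquad
\hat s^{(1)}_{i',i+1}=-b_{\tau i,0},\qquad
\hat s^{(1)}_{\ol{i+1},\ol{i'}}=b_{\tau i,0}. \label{first}
\end{equation}
For $i'\ne j'$ we have $[f_{\tau i}-e_i,f_{\tau j}-e_j]=[f_{\tau i},f_{\tau j}]+[e_i,e_j]$. So for
such $i,j$ the relations of $\mf g$ give
\begin{equation}
[b_{i,0},b_{j,0}]=0\quad\text{if }c_{ij}=0,\qquad
[b_{i,0},[b_{i,0},b_{j,0}]]=-\del_{\tau i,i}\,b_{j,0}\quad\text{if }c_{ij}=-1. \label{fin}
\end{equation}

\subsection{Gaussian decomposition and Drinfeld series}

Since $\hS(u)$ has constant term $I$, block elimination gives a unique factorisation
\begin{equation}
\hS(u)=\ms F(u)\,\ms D(u)\,\ms E(u),\qquad
\ms F=I+\ms F_{-1}+\ms F_{-2}+\cdots,\qquad \ms E=I+\ms E_{+1}+\ms E_{+2}+\cdots, \label{FDE}
\end{equation}
where subscripts are heights and $\ms D$ has height $0$. Each factor has constant term $I$. Let
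$\ms f_{ab}(u)$ and $\ms e_{ab}(u)$ be the entries of $\ms F(u)$ and $\ms E(u)$, and let $d_a(u)$ be
the diagonal entries of $\ms D(u)$. The \emph{Drinfeld series} are
\begin{equation}
\begin{aligned}
b_i(u)&=\sum_{r\ge0}b_{i,r}u^{-r-1}:=\ms f_{i+1,i'}(u+\nu_i),\\
h_i(u)&=1+\sum_{r\ge0}h_{i,r}u^{-r-1}:=\gamma_i(u)\,d_{i+1}(u+\nu_i)\,d_{i'}(u+\nu_i)^{-1},
\end{aligned} \label{Dr}
\end{equation}
where $\gamma_i(u)=\frac{2u}{2u-1}$ at the fork nodes and $\gamma_i(u)=1$ otherwise. This agrees with
the earlier meaning of $b_{i,0}$.

We will see that $\ms D(u)$ is diagonal (Lemma \ref{L:D}), that the two factors $d$ in \eqref{Dr}
commute, and that $h_n(u)=h_{n-1}(-u)$ (Proposition \ref{P:rels}). Hence \eqref{FDE} is the ordinary
Gaussian decomposition, and \eqref{Dr} are exactly the series of \cite[\S5.1]{Re26b}.

Suppose that a derivation $\pd$ of $\SY$, applied to matrices entrywise, satisfies
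$\pd\hS=A\hS-\hS B$. The Leibniz rule gives
\begin{equation}
\ms F^{-1}(\pd\ms F)\,\ms D+\pd\ms D+\ms D\,(\pd\ms E)\,\ms E^{-1}
=\ms F^{-1}A\,\ms F\,\ms D-\ms D\,\ms E\,B\,\ms E^{-1}. \label{Leib}
\end{equation}
The three terms on the left are the parts of negative, zero and positive height. So they can be read
off from the right hand side.

\section{Two families of inner derivations} \label{sec:der}

\subsection{The first two coefficients of the reflection equation}

For $1\le k\le n-1$ put
\begin{gather*}
t_k=-\frac12\Big(\sum_{a\le k}s^{(2)}_{aa}-\sum_{c<a\le k}s^{(1)}_{ac}s^{(1)}_{ca}\Big),\qquad
\pd_k=\ad t_k,\\
\Lambda_k(u)=\sum_{a\le k}\big((\nu_k-u)E_{aa}+(\nu_k+u)E_{\bar a\bar a}\big).
\end{gather*}
The next proof is our only computation with \eqref{RE}.

\begin{prop} \label{P:two}
For $1\le j\le n$ and $1\le k\le n-1$ we have
\begin{align}
[b_{j,0},\hS(u)]&=[e_j-f_{\tau j},\hS(u)], \label{zero}\\
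\pd_k\hS(u)&=\big(\Lambda_k(u)+L_k\big)\hS(u)-\hS(u)\big(\Lambda_k(u)+U_k\big). \label{Lax}
\end{align}
Here $L_k$ and $U_k$ are matrices over $\SY$ that do not depend on $u$. All components of $L_k$ have
negative height, all components of $U_k$ have positive height, and $(L_{n-1})_{n+2,n-1}=1$.
\end{prop}

\begin{proof}
For a matrix $A(v)$ over $\SY[v]$ put $A^*(v)=JA(-v)J$. The map $A\mapsto A^*$ is multiplicative. So
the matrices with $A(v)S(v)=S(v)A^*(v)$, or equivalently
\begin{equation}
GA(v)G\,\hS(v)=\hS(v)\,A^*(v), \label{alg}
\end{equation}
form an algebra $\mathcal A$. Expand
\[
R(u-v)\,S_1(u)\,R'(\ka-u-v)=\sum_{a,b}\sum_{r\ge0}E_{ab}\otimes M^{(r)}_{ab}(v)\,u^{-r}.
\]
Since $R'(\ka-u)=J_2R(u)J_2$, equation \eqref{RE} says that every $M^{(r)}_{ab}$ lies in
$\mathcal A$. The $(a,c)$ entry of $R(u-v)$ and the $(c,b)$ entry of $R'(\ka-u-v)$ in the first
tensor factor are
\begin{gather*}
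\del_{ac}-F_{ca}\,u^{-1}+(\ka E_{\bar a\bar c}-vF_{ca})\,u^{-2}+\cdots,\\
\del_{cb}+F_{cb}\,u^{-1}+(\ka E_{cb}-vF_{cb})\,u^{-2}+\cdots.
\end{gather*}
Hence $M^{(1)}_{ab}=s^{(1)}_{ab}+F_{\si a,b}-F_{\si b,a}$. For $(a,b)=(\si(j+1),j')$ this is
$A=b_{j,0}+f_j-e_{\tau j}$. Then $GAG=A^*=b_{j,0}+f_{\tau j}-e_j$, and \eqref{alg} is \eqref{zero}.

Put $p_{ac}=s^{(1)}_{ac}-s^{(1)}_{ca}$ and $\Pi_a=E_{aa}+E_{\bar a\bar a}$, and let $a<n$. Exactly two
indices $c$ satisfy $\si c=\bar c$, so $\sum_cF_{ca}F_{\si c,a}=\Pi_a-2E_{\bar aa}$. Therefore
\begin{align*}
M^{(2)}_{aa}&=s^{(2)}_{aa}+\sum_cp_{ac}F_{ca}-2vF_{aa}+(\ka-1)\Pi_a+2E_{\bar aa},\\
M^{(1)}_{ac}M^{(1)}_{ca}&=s^{(1)}_{ac}s^{(1)}_{ca}+p_{ac}(F_{ca}-F_{ac})+\Pi_a+\Pi_c\qquad(c<a).
\end{align*}
On subtracting, the upper triangular terms $p_{ac}F_{ca}$ with $c<a$ cancel. So $\mathcal A$ contains
\[
\frac12\Big(\sum_{a\le k}M^{(2)}_{aa}-\sum_{c<a\le k}M^{(1)}_{ac}M^{(1)}_{ca}\Big)=-t_k+\Lambda_k(v)+L,
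\]
where
\[
L=\sum_{a\le k}\Big(E_{\bar aa}+\frac12\sum_{c>a}p_{ac}F_{ca}+\frac12\sum_{c<a}p_{ac}F_{ac}\Big).
\]
Every term of $L$ has negative height, and $G\Lambda_kG=\Lambda_k^*=\Lambda_k$. Thus \eqref{alg} is
\eqref{Lax} with $L_k=GLG$ and $U_k=JLJ$. The matrices $F_{ab}$ vanish on the antidiagonal, which
gives the last assertion.
\end{proof}

\subsection{The shift derivations}

We use the following observation. Let $y(u)=\sum_{r\ge0}y_ru^{-r-1}$ satisfy
\begin{equation}
\pd_k\,y(u)=(\lambda u+\mu)\,y(u)+c,\qquad \lambda\in\C^\times,\ \mu\in\C,\ c\in\SY. \label{uniq}
\end{equation}
Then $c=-\lambda y_0$ and $\lambda y_{r+1}=(\pd_k-\mu)y_r$. So $y(u)$ is determined by $y_0$, and it
vanishes if $c=0$.

\begin{lemma} \label{L:shift}
We have
\begin{equation}
\pd_k\ms D(u)=0,\qquad \pd_kh_{i,r}=0,\qquad \pd_kb_{i,r}=\del_{k,i'}\,b_{i,r+1}. \label{shift}
\end{equation}
The entries of $\ms F_{-1}(u)$ and $\ms E_{+1}(u)$ are
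\begin{equation}
\begin{aligned}
\ms f_{i+1,i'}(u)&=b_i(u-\nu_i),&\qquad \ms f_{\ol{i'},\ol{i+1}}(u)&=-b_i(u+\nu_i),\\
\ms e_{i',i+1}(u)&=b_{\tau i}(\nu_i-u),&\qquad \ms e_{\ol{i+1},\ol{i'}}(u)&=-b_{\tau i}(-\nu_i-u).
\end{aligned} \label{entries}
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\Lambda_k$ is scalar on each block. So \eqref{Lax} and \eqref{Leib} give $\pd_k\ms D=0$,
hence $\pd_kh_i(u)=0$, and
\begin{equation}
\pd_k\ms F=[\Lambda_k,\ms F]+L_k\ms F,\qquad \pd_k\ms E=[\Lambda_k,\ms E]-\ms E\,U_k. \label{Lax-F}
\end{equation}
In heights $\mp1$ the terms $L_k\ms F$ and $\ms EU_k$ do not depend on $u$. Thus each left hand side
$y(u)$ in \eqref{entries} satisfies $\pd_ky=\del_{k,i'}\,\theta\,y+c$, where $c$ does not depend on
$u$ and $\theta$ is, respectively, $u-\nu_i$, $u+\nu_i$, $\nu_i-u$ or $-\nu_i-u$. If $k\ne i'$, then
$c=0$ because $y$ has no constant term. The first case now gives
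$\pd_kb_i(u)=\del_{k,i'}(u\,b_i(u)-b_{i,0})$, which completes \eqref{shift}. It follows that the two
sides of each equality in \eqref{entries} satisfy \eqref{uniq} with $k=i'$ and the same
$\lambda,\mu$. Their coefficients of $u^{-1}$ agree by \eqref{first}, so they are equal.
\end{proof}

\subsection{The zero modes}

Put $K_j=[e_j,\ms F_{-1}]$ and $K'_j=[\ms E_{+1},f_{\tau j}]$. For $Z=e_j-f_{\tau j}$ we have
\begin{align*}
\ms F^{-1}Z\,\ms F&=e_j+K_j+\big([e_j,\ms F_{-2}]-\ms F_{-1}K_j-f_{\tau j}\big)+(\text{heights}\le-2),\\
\ms E\,Z\,\ms E^{-1}&=-f_{\tau j}-K'_j+(\text{heights}\ge1).
\end{align*}
By \eqref{zero}, the components of \eqref{Leib} of heights $0$ and $-1$ therefore read
\begin{align}
[b_{j,0},\ms D]&=K_j\ms D+\ms DK'_j, \label{ht0}\\
[b_{j,0},\ms F_{-1}]&=[e_j,\ms F_{-2}]-\ms F_{-1}K_j+\ms Df_{\tau j}\ms D^{-1}-f_{\tau j}. \label{ht1}
\end{align}

\begin{lemma} \label{L:D}
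The matrix $\ms D(u)$ is diagonal, and for $a\le n+1$
\begin{equation}
[b_{j,0},d_a(u)]=(H_j)_{aa}\,b_j(u-\nu_j)\,d_a(u)+(H_{\tau j})_{aa}\,d_a(u)\,b_j(\nu_j-u). \label{bd}
\end{equation}
\end{lemma}

\begin{proof}
A matrix unit of height $-1$ commutes with $e_j$ unless it occurs in $f_j$ or $f_{\tau j}$. If $j$ is
a fork node, then $\nu_j=0$, and by \eqref{entries} these units contribute
$b_j(u)f_j+b_{\tau j}(u)f_{\tau j}$ to $\ms F_{-1}$. So $K_j=b_j(u)H_j$. If $j\le n-2$, then
\[
K_j=b_j(u-\nu_j)(E_{jj}-E_{j+1,j+1})+b_j(u+\nu_j)(E_{\ol{j+1},\ol{j+1}}-E_{\bar\jmath\bar\jmath}).
\]
The matrix $K'_j$ is computed likewise from the second line of \eqref{entries}. In all cases $K_j$
and $K'_j$ are diagonal, have no constant term, and satisfy
\begin{equation}
(K_j)_{aa}=(H_j)_{aa}\,b_j(u-\nu_j),\qquad (K'_j)_{aa}=(H_{\tau j})_{aa}\,b_j(\nu_j-u)
\qquad(a\le n+1). \label{K}
\end{equation}
So \eqref{ht0} gives \eqref{bd}.

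Suppose that the entry $y(u)$ of $\ms D(u)$ at $(n,n+1)$ or $(n+1,n)$ is not zero. By \eqref{ht0} its
first nonzero coefficient commutes with every $b_{j,0}$, and hence with $\eta=[b_{n,0},b_{n-1,0}]$.
But $[e_{n-1}-f_n,e_n-f_{n-1}]=2F_{nn}$, so \eqref{zero} gives $[\eta,\hS]=[2F_{nn},\hS]$. By
\eqref{Leib} we get $[\eta,\ms D]=[2F_{nn},\ms D]$, that is, $[\eta,y(u)]=\pm4y(u)$. This is a
contradiction.
\end{proof}

\begin{lemma} \label{L:low}
The following relations hold:
\begin{align}
[b_{i,0},b_i(u)]&=-b_i(u)^2+\del_{\tau i,i}\,(h_i(u)-1), \label{low1}\\
[b_{i,1},b_{j,0}]-[b_{i,0},b_{j,1}]&=-\hf\{b_{i,0},b_{j,0}\}&&\text{if }c_{ij}=-1, \label{low2}\\
[b_{\tau i,0},b_i(u)]&=h_i(u)-1&&\text{if }\tau i\ne i. \label{low3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{K} and Lemma \ref{L:D}, the $(i+1,i')$ entry of \eqref{ht1} is
\begin{equation}
[b_{j,0},b_i(u-\nu_i)]=g_{ji}(u)-(H_j)_{i'i'}\,b_i(u-\nu_i)\,b_j(u-\nu_j)
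+\del_{\tau j,i}\big(d_{i+1}(u)\,d_{i'}(u)^{-1}-1\big), \label{entry}
\end{equation}
where
\[
g_{ji}=[e_j,\ms F_{-2}]_{i+1,i'}
=\del_{j',i+1}\,\ms f_{j+1,i'}-\del_{i',j+1}\,\ms f_{i+1,j'}-\del_{i+1,\ol{j+1}}\,\ms f_{n+2,n-1}.
\]
Since $g_{ii}=0$, the case $j=i$ is \eqref{low1}.

Relation \eqref{low2} is symmetric in $i$ and $j$, so let $j'=i+1$. Then $g_{ji}+g_{ij}=0$,
$(H_j)_{ii}=0$, $(H_i)_{j'j'}=-1$ and $\nu_i=\nu_j+\hf$. Add \eqref{entry} to the same relation with
$i$ and $j$ exchanged, and replace $u$ by $u+\nu_j$:
\[
[b_{j,0},b_i(u-\hf)]+[b_{i,0},b_j(u)]=b_j(u)\,b_i(u-\hf).
\]
The coefficient of $u^{-2}$ is \eqref{low2}.

Let $i$ be a fork node. Put $y=\ms f_{n+2,n-1}(u)+b_i(u)\,b_{\tau i}(u)$ and
$\xi=d_{i+1}(u)\,d_{n-1}(u)^{-1}$. Then \eqref{entry} with $j=\tau i$ reads
$1+[b_{\tau i,0},b_i(u)]=\xi-y$. The constant terms of \eqref{Lax-F} at the positions $(n+2,n)$ and
$(n+2,n+1)$ show, by \eqref{entries}, that $L_{n-1}$ has the entries $b_{n,0}$ and $b_{n-1,0}$ there.
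So the $(n+2,n-1)$ entry of \eqref{Lax-F} is
\[
\pd_{n-1}\ms f_{n+2,n-1}(u)=2u\,\ms f_{n+2,n-1}(u)+1+b_{n,0}\,b_{n-1}(u)+b_{n-1,0}\,b_n(u).
\]
With \eqref{shift} this gives
\[
\pd_{n-1}y=2u\,y+1+[b_{\tau i,0},b_i(u)]=(2u-1)\,y+\xi.
\]
As $\pd_{n-1}\xi=0$, the series $y+\xi/(2u-1)$ satisfies \eqref{uniq} with $c=0$. So it vanishes, and
$\xi-y=\frac{2u}{2u-1}\,\xi=h_i(u)$.
\end{proof}

\section{Drinfeld type relations} \label{sec:Dr}

\subsection{The presentation}

The following is \cite[Thm.~5.2]{Re26b}, together with the explicit form of the isomorphism.

\begin{thm} \label{T:iso}
Let $n\ge2$. Let $\Y$ be the unital associative $\C$-algebra with generators $b_{i,r}$
$(1\le i\le n)$, $h_{i,2r+1}$ $(1\le i\le n-2)$ and $h_{n-1,r}$, where $r\ge0$, and with the relations
\eqref{hh}--\eqref{S} below. In them
\[
b_i(u)=\sum_{r\ge0}b_{i,r}u^{-r-1},\qquad h_i(u)=1+\sum_{r\ge0}h_{i,r}u^{-r-1},
\]
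with $h_{i,2r}:=0$ for $i\le n-2$ and $h_n(u):=h_{n-1}(-u)$, and rational functions are expanded for
$|u|>|v|>|w|$. For all $i,j$,
\begin{equation}
[h_i(u),h_j(v)]=0. \label{hh}
\end{equation}
If at most one of $i,j$ is a fork node, then, with $c=c_{ij}$,
\begin{equation}
h_i(u)\,b_j(v)=\bigg(\frac{(u-v+\frac c2)(u+v-\frac c2)}{(u-v-\frac c2)(u+v+\frac c2)}\,b_j(v)
-\bigg\{\frac{c\,(u-\frac c2)}{u\,(u-v-\frac c2)}\,b_j(u-\tfrac c2)\bigg\}^{\!u}\,\bigg)h_i(u). \label{hb}
\end{equation}
If $i$ is a fork node, then
\begin{equation}
[h_i(u),b_i(v)]=-\frac{\{h_i(u),b_i(u)-b_i(v)\}}{u-v},\qquad
[h_i(u),b_{\tau i}(v)]=\frac{\{h_i(u),b_{\tau i}(-u)-b_{\tau i}(v)\}}{u+v}. \label{hbf}
\end{equation}
Finally,
\begin{gather}
(u+v)\,[b_i(u),b_j(v)]=\del_{\tau i,j}\,\big(h_j(v)-h_i(u)\big)\qquad\text{if }c_{ij}=0, \label{bb0}\\
b_i(u)\,b_j(v)=\frac{u-v-\frac12}{u-v+\frac12}\,b_j(v)\,b_i(u)
+\frac{[b_{i,0},b_j(v)]-[b_i(u),b_{j,0}]}{u-v+\frac12}\qquad\text{if }c_{ij}=-1, \label{bb1}\\
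[b_i(u),b_i(v)]=\frac{(b_i(v)-b_i(u))^2}{v-u}+\del_{\tau i,i}\,\frac{h_i(v)-h_i(u)}{v+u}, \label{bb2}\\
\Sym_{w,v}\big[b_i(w),[b_i(v),b_j(u)]\big]=\frac{\del_{\tau i,i}}{v+w}\,\Sym_{w,v}X_{ij}(v,u)
\qquad\text{if }c_{ij}=-1, \label{S}
\end{gather}
where
\[
X_{ij}(v,u)=\bigg(\frac{2v\,b_j(u)}{(u-v-\frac12)(u+v-\frac12)}-\frac{b_j(v+\frac12)}{u-v-\frac12}
+\frac{b_j(\frac12-v)}{u+v-\frac12}\bigg)h_i(v).
\]
Then there is an isomorphism $\Phi:\Y\to\SY(\mf o_{2n},\mf o_{n-1}\oplus\mf o_{n+1})$ that sends
$b_i(u)$ and $h_i(u)$ to the series \eqref{Dr}.
\end{thm}

\subsection{The relations}

We first rewrite the relations in a form suited to the derivations $\pd_k$. Let
$\varphi\mapsto b_j\lan\varphi\ran$ and $\varphi\mapsto h_j\lan\varphi\ran$ be the linear maps on
$\C[x]$ with $b_j\lan x^r\ran=b_{j,r}$ and $h_j\lan x^r\ran=h_{j,r}$. We apply them coefficientwise to
series in $u^{-1},v^{-1}$ over $\C[x]$. For example,
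\begin{equation}
b_j(v)=b_j\Big\lan\frac1{v-x}\Big\ran,\qquad
\frac{b_j(u)-b_j(v)}{u-v}=-b_j\Big\lan\frac1{(u-x)(v-x)}\Big\ran. \label{calc}
\end{equation}
The bracket in $X_{ij}(v,u)$ is the difference of the divided differences of $b_j$ at $(u,v+\hf)$ and
at $(u,\hf-v)$. Hence
\begin{equation}
X_{ij}(v,u)=b_j\Big\lan\frac1{u-x}\Big(\frac1{\frac12-v-x}-\frac1{\frac12+v-x}\Big)\Big\ran\,h_i(v)
=:\sum_{s,m\ge0}X_{ij}^{s,m}\,v^{-s-1}u^{-m-1}. \label{X}
\end{equation}
Put
\[
\phi_{ij}(u,x)=\frac{(u-x+\frac12c_{ij})(u+x-\frac12c_{\tau i,j})}{(u-x-\frac12c_{ij})(u+x+\frac12c_{\tau i,j})}
\in\C[x][[u^{-1}]],
\]
and consider the following relations, for all $\varphi\in\C[x]$ and $r,s,m\ge0$:
\begin{gather}
h_i(u)\,b_j\lan\varphi\ran=b_j\lan\phi_{ij}(u,x)\,\varphi\ran\,h_i(u), \label{M1}\\
[b_{i,r},b_{j,s}]=\del_{\tau i,j}(-1)^rh_{j,r+s}\qquad\text{if }c_{ij}=0, \label{M2}\\
[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]-\hf c_{ij}\{b_{i,r},b_{j,s}\}
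=-2\del_{\tau i,j}(-1)^rh_{j,r+s+1}\qquad\text{if }c_{ij}\ne0, \label{M3}\\
\Sym_{r,s}\big[b_{i,r},[b_{i,s},b_{j,m}]\big]=\del_{\tau i,i}(-1)^rX_{ij}^{r+s,m}
\qquad\text{if }c_{ij}=-1. \label{M4}
\end{gather}

\begin{lemma} \label{L:modes}
Let $b_i(u)$ and $h_i(u)$ be series over any algebra, with constant terms $0$ and $1$, such that
$h_{\tau i}(u)=h_i(-u)$. Then \eqref{hb} and \eqref{hbf} together are equivalent to \eqref{M1}.
Relations \eqref{bb0}, \eqref{bb1} and \eqref{S} are equivalent to \eqref{M2}, to \eqref{M3} with
$c_{ij}=-1$, and to \eqref{M4}, respectively. Relation \eqref{bb2} follows from \eqref{low1} and
\eqref{M3} with $j=i$.
\end{lemma}

\begin{proof}
If at most one of $i,j$ is a fork node, then $c_{\tau i,j}=c_{ij}=c$ and $\phi_{ij}$ is even in $u$.
Partial fractions in $x$ give
\[
\frac{\phi_{ij}(u,x)}{v-x}=\frac{\phi_{ij}(u,v)}{v-x}
-\bigg\{\frac{c\,(u-\frac c2)}{u\,(u-v-\frac c2)}\cdot\frac1{u-\frac c2-x}\bigg\}^{\!u}.
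\]
So \eqref{hb} is \eqref{M1} for $\varphi=(v-x)^{-1}$, the generating series of all monomials. At a fork
node $\phi_{ii}=\frac{u-x+1}{u-x-1}$. By \eqref{calc} the first relation of \eqref{hbf} is \eqref{M1}
for $\varphi=\frac1{v-x}\big(1-\frac1{u-x}\big)$. This is equivalent to \eqref{M1} for all $\varphi$,
since the last factor is invertible in $\C[x][[u^{-1}]]$. The substitution
$(i,u)\mapsto(\tau i,-u)$ preserves $h_i(u)$ and $\phi_{ij}(u,x)$, and it turns the first relation of
\eqref{hbf} into the second.

Every series $a(v)=\mathrm{const}+\sum_{r\ge0}a_rv^{-r-1}$ satisfies
\begin{equation}
\frac{a(v)-a(-u)}{u+v}=\sum_{r,s\ge0}(-1)^ra_{r+s}\,u^{-r-1}v^{-s-1}. \label{dd}
\end{equation}
This identifies \eqref{bb0} with \eqref{M2}. It also identifies \eqref{S} with \eqref{M4}, because for
$\tau i=i$ the series \eqref{X} is odd in $v$. By \eqref{dd} for $a(v)=v(h_j(v)-1)$, the generating
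series of \eqref{M3} is
\begin{multline}
(u-v)[b_i(u),b_j(v)]-\hf c_{ij}\{b_i(u),b_j(v)\}-[b_{i,0},b_j(v)]+[b_i(u),b_{j,0}]\\
=2\del_{\tau i,j}\Big(1-\frac{u\,h_i(u)+v\,h_j(v)}{u+v}\Big). \label{gen}
\end{multline}
For $c_{ij}=-1$ this is \eqref{bb1} multiplied by $u-v+\hf$. For $j=i$, substituting \eqref{low1} twice
gives \eqref{bb2} multiplied by $u-v$.
\end{proof}

\begin{prop} \label{P:rels}
The series \eqref{Dr} satisfy $h_{\tau i}(u)=h_i(-u)$ and \eqref{hh}--\eqref{S}. The two factors $d$
in the definition of $h_i(u)$ commute.
\end{prop}

\begin{proof}
We verify \eqref{M1}--\eqref{M4}, the symmetry of $h_i(u)$ and \eqref{hh}. The remaining relations
then follow from Lemmas \ref{L:low} and \ref{L:modes}.

\smallskip
\emph{Relations \eqref{M2} and \eqref{M3}.} Let $W_{r,s}$ be the difference of the two sides. If
$i'\ne j'$, then $W_{r,s}=\pd_{i'}^r\pd_{j'}^sW_{0,0}$ by \eqref{shift}, and $W_{0,0}=0$ by \eqref{fin}
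or \eqref{low2}. If $i'=j'$, then $\pd_{i'}W_{r,s}=W_{r+1,s}+W_{r,s+1}$, so it suffices to treat $r=0$.
For $j\ne i$ this case is \eqref{low3}. For $j=i$ apply $\pd_{i'}-2u$ to \eqref{low1}:
\[
[b_{i,1},b_i(u)]-u\,[b_{i,0},b_i(u)]=\{b_{i,0},b_i(u)\}-2\del_{\tau i,i}\,u\,(h_i(u)-1).
\]
The coefficient of $u^{-s-1}$ is $W_{0,s}=0$. The constant term shows that $h_{i,0}=0$ if $\tau i=i$.

\smallskip
\emph{The symmetry.} At a fork node, \eqref{M2} gives
$(-1)^rh_{\tau i,r}=[b_{i,r},b_{\tau i,0}]=-h_{i,r}$. For $j=i=\tau i$ the left hand side of \eqref{M3}
is symmetric in $r$ and $s$, so $(-1)^rh_{i,r+1}=h_{i,r+1}$. In both cases $h_{\tau i}(u)=h_i(-u)$.

\smallskip
\emph{Relation \eqref{M1}.} For $a\le n+1$ put $\chi_{aj}(y)=1-(H_j)_{aa}/(y-\nu_j)$. Then \eqref{bd}
reads
\[
d_a(u)\,b_j\lan\chi_{a,\tau j}(u+x)\ran=b_j\lan\chi_{aj}(u-x)\ran\,d_a(u).
\]
By \eqref{shift}, applying $\pd_{j'}$ multiplies both arguments by $x$. So we may multiply them by any
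element of $\C[x][[u^{-1}]]$, and we obtain
\begin{equation}
d_a(u)\,b_j\lan\varphi\ran\,d_a(u)^{-1}=b_j\lan\psi_{aj}\,\varphi\ran,\qquad
\psi_{aj}(x)=\frac{\chi_{aj}(u-x)}{\chi_{a,\tau j}(u+x)}. \label{conj}
\end{equation}
For all $i,j$ we have
\[
\frac{\chi_{i+1,j}(y+\nu_i)}{\chi_{i',j}(y+\nu_i)}
=\frac{y+\nu_i-\nu_j-(H_j)_{i+1,i+1}}{y+\nu_i-\nu_j-(H_j)_{i'i'}}
=\frac{y+\frac12c_{ij}}{y-\frac12c_{ij}}.
\]
Indeed, if $c_{ij}=0$ the two entries of $H_j$ are equal. Otherwise the triple
$\big(\nu_i-\nu_j,(H_j)_{i'i'},(H_j)_{i+1,i+1}\big)$ is $(0,1,-1)$, $(\hf,0,1)$ or $(-\hf,-1,0)$. Use
this identity for $j$ at $y=u-x$ and for $\tau j$ at $y=u+x$. Then \eqref{conj} and \eqref{Dr} give
\eqref{M1}.

\smallskip
\emph{Relation \eqref{hh}.} For $\tau j\ne j$ and $\tau j=j$ respectively, \eqref{M2} and \eqref{M3}
say that
\begin{gather*}
[b_{\tau j}\lan\varphi_1\ran,b_j\lan\varphi_2\ran]=h_j\lan\varphi_1(-x)\,\varphi_2(x)\ran,\\
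[b_j\lan x\varphi_1\ran,b_j\lan\varphi_2\ran]-[b_j\lan\varphi_1\ran,b_j\lan x\varphi_2\ran]
-\{b_j\lan\varphi_1\ran,b_j\lan\varphi_2\ran\}=-2h_j\lan x\,\varphi_1(-x)\,\varphi_2(x)\ran.
\end{gather*}
By \eqref{conj}, conjugating the left hand sides by $d_a(u)$ multiplies $\varphi_1$ by
$\psi_{a,\tau j}$ and $\varphi_2$ by $\psi_{aj}$. Since $\psi_{a,\tau j}(-x)\,\psi_{aj}(x)=1$, the
right hand sides do not change. Recall that $h_{j,0}=0$ in the second case. Hence $d_a(u)$ commutes
with every $h_{j,r}$ for $a\le n+1$. This proves \eqref{hh}. Taking $a=j'$ proves the last assertion
of the proposition.

\smallskip
\emph{Relation \eqref{M4}.} Here $i'\ne j'$. By \eqref{shift} and \eqref{X}, the difference
$W_{r,s,m}$ of the two sides satisfies $\pd_{j'}W_{r,s,m}=W_{r,s,m+1}$ and
$\pd_{i'}W_{r,s,m}=W_{r+1,s,m}+W_{r,s+1,m}$. So it suffices to treat $r=m=0$. Put
\[
\del=\del_{\tau i,i},\quad a=b_{i,0},\quad p=b_i(v),\quad h=h_i(v),\quad q_\pm=b_j(v\pm\hf),\quad
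C=[p,b_{j,0}].
\]
By \eqref{X} we must show that
\begin{equation}
[a,C]+[p,[a,b_{j,0}]]=\del\,\big(b_j(\hf-v)-q_+\big)\,h. \label{goal}
\end{equation}
Replacing $(u,v)$ by $(v,v\pm\hf)$ in \eqref{gen} gives
\[
[a,q_+]=C+q_+\,p,\qquad [a,q_-]=C+p\,q_-.
\]
Apply $\ad a$ to both equalities. We have $[a,p]=-p^2+\del(h-1)$ by \eqref{low1}, and
$[a,[a,q_\pm]]=-\del q_\pm$ by applying powers of $\pd_{j'}$ to \eqref{fin}. This gives
\[
[a,C]=-Cp-\del\,q_+h,\qquad [a,C]=-pC-\del\,h\,q_-.
\]
By the Jacobi identity, the left hand side of \eqref{goal} is therefore
\[
2[a,C]-[[a,p],b_{j,0}]=2[a,C]+\{p,C\}-\del[h,b_{j,0}]
=-\del\,\big(q_+h+h\,(q_-+b_{j,0})-b_{j,0}\,h\big).
\]
This proves \eqref{goal} for $\del=0$. For $\del=1$ it remains to note that, by \eqref{M1},
\[
h\,(q_-+b_{j,0})=h\;b_j\Big\lan\frac{v-x+\frac12}{v-x-\frac12}\Big\ran
=b_j\Big\lan\frac{v+x+\frac12}{v+x-\frac12}\Big\ran\,h=\big(b_{j,0}-b_j(\hf-v)\big)\,h. \qedhere
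\]
\end{proof}

\subsection{Generation}

Below the block diagonal, an entry of $\ms F(u)$ is the same entry of $\hS(u)$ plus a sum of signed
products of at least two entries of $\hS(u)-I$. In the coefficient of $u^{-r-1}$ these products have
degree less than $r$, and so do the terms created by a shift of $u$. Also
$h_{i,r}=[b_{\tau i,0},b_{i,r}]$ modulo terms of degree less than $r$, by \eqref{low1} and
\eqref{low3}. So $b_{i,r}$ and $h_{i,r}$ have degree at most $r$ in $\SY$, and by Theorem \ref{T:PBW}
their symbols in degree $r$ are
\begin{equation}
\beta_{i,r}=\big(f_{\tau i}-(-1)^re_i\big)z^r,\qquad
[\beta_{\tau i,0},\beta_{i,r}]=\big((-1)^rH_i-H_{\tau i}\big)z^r. \label{symb}
\end{equation}
Put $m_r=1$ for even $r$ and $m_r=n-1$ for odd $r$. This is the number of generators $h_{i,r}$ of
$\Y$ with a given $r$.

\begin{lemma} \label{L:gen}
The elements $\beta_{i,r}$ generate the Lie algebra $\mf g[z]^\rho$, and
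$\dim\mf g^{(r)}=m_r+\dim\mf n$.
\end{lemma}

\begin{proof}
We have $\mf g=\mf n\oplus\mf h\oplus\rho(\mf n)$. The projection $\mf g^{(r)}\to\mf n$ is onto, with
kernel $\mf h\cap\mf g^{(r)}$. This kernel is spanned by the elements $(-1)^rH_i-H_{\tau i}$ of
\eqref{symb} and has dimension $m_r$. The bracket
$[\beta_{i_1,0},[\ldots,[\beta_{i_{k-1},0},\beta_{i_k,r}]]]$ equals
$[f_{\tau i_1},[\ldots,[f_{\tau i_{k-1}},f_{\tau i_k}]]]z^r$ plus terms of height greater than $-k$.
By induction on $k$, the projections of such brackets span $\mf nz^r$.
\end{proof}

\subsection{Proof of the presentation}

The upper bound on $\Y$ comes from a version of the known presentation of $\mf n[z]$; compare
\cite{En03} for loop algebras. We include a direct proof.

\begin{lemma} \label{L:nil}
Let $\mf m$ be a Lie algebra generated by elements $y_{i,r}$ $(1\le i\le n,\ r\ge0)$, with a
derivation $\pd$ such that $\pd y_{i,r}=y_{i,r+1}$. Suppose that $[y_{i,r},y_{j,s}]$ depends only on
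$i$, $j$ and $r+s$, and that $(\ad y_{i,0})^{1-c_{ij}}y_{j,0}=0$ for $i\ne j$. Then, for each $r$, the
brackets
\begin{equation}
[y_{i_1,r_1},[y_{i_2,r_2},[\ldots,y_{i_k,r_k}]]],\qquad k\ge1,\quad r_1+\cdots+r_k=r, \label{br}
\end{equation}
span a space of dimension at most $\dim\mf n$.
\end{lemma}

\begin{proof}
By Serre's theorem \cite[Thm.~9.11]{Ka90}, $\mf n$ is defined by the relations
$(\ad f_i)^{1-c_{ij}}f_j=0$, $i\ne j$. So there is a homomorphism $\pi:\mf n\to\mf m$ with
$\pi(f_i)=y_{i,0}$. We claim that \eqref{br} depends only on $\mathbf i=(i_1,\ldots,i_k)$ and $r$.
Granting this for a given $k$, denote the bracket by $y_{\mathbf i}(r)$. Then
$\pd y_{\mathbf i}(r)=k\,y_{\mathbf i}(r+1)$, so
\[
y_{\mathbf i}(r)=k^{-r}\pd^r y_{\mathbf i}(0)\in\pd^r\pi(\mf n).
\]
Thus the claim implies the lemma. It also implies that $y_{\mathbf i}(r)=0$ unless the sum
$\alpha_{\mathbf i}=\alpha_{i_1}+\cdots+\alpha_{i_k}$ of simple roots is a root.

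The claim holds for $k\le2$. Let $k\ge3$, assume it for shorter brackets, and write
$\mathbf i=(i,j,\mathbf l)$. The Jacobi identity reads
\[
T(a,b,c):=[y_{i,a},[y_{j,b},y_{\mathbf l}(c)]]
=[[y_{i,a},y_{j,b}],y_{\mathbf l}(c)]+[y_{j,b},[y_{i,a},y_{\mathbf l}(c)]].
\]
Its three terms depend only on $(a,b+c)$, on $(a+b,c)$ and on $(b,a+c)$, respectively. One of them
vanishes identically. Otherwise $\alpha_i$, $\alpha_j$, $\alpha_{\mathbf l}$ and their pairwise sums
would all be roots. As all roots have square length $2$, the three pairwise products would be $-1$,
and the nonzero vector $\alpha_{\mathbf i}$ would have square length $0$. So $T$ is zero or equals one
of the two terms on the right. Hence $T(a,b,c)$ equals $T(0,a+b,c)$ or $T(0,b,a+c)$, and both of these
equal $T(0,0,a+b+c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iso}]
The homomorphism $\Phi$ exists by Proposition \ref{P:rels}. Filter $\Y$ by
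$\deg b_{i,r}=\deg h_{i,r}=r$. Let $\mf l$ be the graded Lie subalgebra of $\gr\Y$ generated by the
symbols $\bar b_{i,r}$ and $\bar h_{i,r}$. By \eqref{symb} and Lemma \ref{L:gen}, $\Phi$ is filtered
and $\gr\Phi$ maps $\mf l$ onto $\mf g[z]^\rho$.

\smallskip
\emph{Step 1: relations in $\mf l$.} The $\bar h_{i,r}$ commute, and
\begin{gather}
[\bar h_{i,r},\bar b_{j,s}]=\big(c_{ij}-(-1)^rc_{\tau i,j}\big)\,\bar b_{j,r+s}, \label{g1}\\
[\bar b_{i,r},\bar b_{j,s}]=\del_{\tau i,j}(-1)^r\,\bar h_{j,r+s}\qquad\text{if }c_{ij}\ge0, \label{g2}\\
[\bar b_{i,r+1},\bar b_{j,s}]=[\bar b_{i,r},\bar b_{j,s+1}],\qquad
[\bar b_{i,0},[\bar b_{i,0},\bar b_{j,0}]]=-\del_{\tau i,i}\,\bar b_{j,0}\qquad\text{if }c_{ij}=-1. \label{g3}
\end{gather}
To see this, apply Lemma \ref{L:modes} in $\Y$. The coefficient of $u^{-r-1}$ in $\phi_{ij}(u,x)$ is
$(c_{ij}-(-1)^rc_{\tau i,j})x^r$ plus lower powers of $x$, so \eqref{M1} gives \eqref{g1}. Relation
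\eqref{g2} is \eqref{M2} if $c_{ij}=0$. If $j=i$, it follows from \eqref{bb2} and \eqref{dd}, since
the quadratic term of \eqref{bb2} has degree less than $r+s$ at $u^{-r-1}v^{-s-1}$. Relations
\eqref{g3} come from \eqref{M3} and \eqref{M4}, as $X_{ij}^{0,0}=-2b_{j,0}$.

\smallskip
\emph{Step 2: the dimension count.} For $k\ge0$ let $\mf l_k$ be the span of all $\bar h_{i,r}$ and
all brackets of at most $k$ elements $\bar b_{j,s}$. By \eqref{g1} these graded subspaces form an
exhaustive Lie algebra filtration of $\mf l$. The Lie algebra
$\mf m=\bigoplus_{k\ge1}\mf l_k/\mf l_{k-1}$ is generated by the classes $y_{i,r}$ of the
$\bar b_{i,r}$. They satisfy the relations in Lemma \ref{L:nil}, by \eqref{g2} and \eqref{g3}. Choose
numbers $\mu_i$ with $\sum_i\mu_ic_{ij}=\hf$ for all $j$. By \eqref{g1}, the derivation
$\ad\sum_i\mu_i\bar h_{i,1}$ induces $y_{j,s}\mapsto y_{j,s+1}$ on $\mf m$. So Lemma \ref{L:nil} shows
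that $\mf m$ has dimension at most $\dim\mf n$ in degree $r$. The space $\mf l_0$ has dimension at
most $m_r$ in that degree. By Lemma \ref{L:gen}, the surjection $\mf l\to\mf g[z]^\rho$ is therefore
an isomorphism.

Its inverse extends to an algebra homomorphism $U(\mf g[z]^\rho)\to\gr\Y$. This is onto, because
$\mf l$ generates $\gr\Y$, and composing it with $\gr\Phi$ gives the identity of $U(\mf g[z]^\rho)$.
Hence $\gr\Phi$ is bijective. By induction on the filtration degree, so is $\Phi$.
\end{proof}

\end{document}
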